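# Curvature measures of $H_k$-subharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le k\le n$ we construct the $k$-th curvature measure of an $H_k$-subharmonic function whose sublevel sets shrink to zero in $(n-k+1)$-dimensional Hausdorff content, and we show that it is weakly continuous under almost everywhere convergence. The case $k=1$ is the theorem of Dai, Trudinger and Wang. For $1<k<n$ the result was known for bounded, strictly subharmonic functions. In this range we show that it fails for a function equal to $-\infty$ on an $(n-k+1)$-plane. For bounded functions we also prove a logarithmic stability estimate in $L^1$, whose rate is optimal when $1<k<n$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge 2$ and $1\le k\le n$. The $k$-curvature of the graph of a smooth function $u$ is
$$H_k[u]=\sigma_k(\kappa),$$
where $\sigma_k$ is the $k$-th elementary symmetric polynomial and $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $D\big(Du/\sqrt{1+|Du|^2}\big)$. Federer's theory [F] makes $H_k[u]$ a measure when $u$ is semiconvex. We ask how far semiconvexity can be replaced by ellipticity alone.

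Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. For $p\in\mathbb R^n$ put $g_p=I+p\otimes p$, and let $\mathcal K(p)$ be the set of symmetric matrices whose eigenvalues relative to $g_p$ lie in $\overline\Gamma_k$. An upper semicontinuous function $u:\Omega\to[-\infty,\infty)$, finite a.e., is *$H_k$-subharmonic* if $D^2h\in\mathcal K(Dh)$ at every point where a $C^2$ function $h$ touches $u$ from above. We then write $u\in SH_k(\Omega)$. This is the viscosity form of the notion used in [DTW, DWZ]. Such functions may have jumps when $k<n$.

Dai, Trudinger and Wang [DTW, Theorem 6.1] attached a measure $\mu_1[u]$ to every $u\in SH_1(\Omega)$ and proved its weak continuity under a.e. convergence. Dai, Wang and Zhou [DWZ, Theorem 1.1] did the same for $1<k<n$, assuming that all the functions involved are bounded and *strictly* $H_k$-subharmonic. They need strictness because a small perturbation, even a convex one, can destroy $H_k$-subharmonicity. Neither theorem gives a rate.

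We remove strictness, and replace boundedness by the condition
$$\lim_{T\to\infty}\mathcal H^{n-k+1}_\infty\big(K\cap\{u<-T\}\big)=0\quad\text{for every compact }K\subset\Omega. \tag{1.1}$$
Here $\mathcal H^s_\infty(E)$ is the infimum of $\sum r_i^s$ over countable covers of $E$ by balls of radii $r_i$. Let $\mathcal D_k(\Omega)$ be the set of $u\in SH_k(\Omega)$ satisfying (1.1). It contains every $u\in SH_k(\Omega)$ that is locally bounded off a closed $\mathcal H^{n-k+1}$-null set, and $\mathcal D_1(\Omega)=SH_1(\Omega)$.

Our main result (Theorem 6.1) is that $H_k$ extends to a measure $\mu_k[u]$ for all $u\in\mathcal D_k(\Omega)$, and that this extension is weakly continuous under a.e. convergence. For $1<k<n$ the dimension in (1.1) cannot be raised. Indeed, there is an $H_k$-subharmonic function, smooth and with curvatures in $\Gamma_k$ off an $(n-k+1)$-plane, at which $H_k$ has no continuous extension (Theorem 7.1). So the literal analogue of the theorem of [DTW] is false for these $k$.

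For functions bounded by a fixed constant we obtain a rate (Theorem 5.1):
$$\Big|\int\varphi\,d\mu_k[u]-\int\varphi\,d\mu_k[v]\Big|\le \frac{C\|\varphi\|_{C^2}}{\big|\log\|u-v\|_{L^1}\big|}. \tag{1.2}$$
This rate is optimal for $1<k<n$ (Theorem 7.2).

Section 2 contains integral estimates and Section 3 a smoothing procedure. The central step is in Section 4, where two $H_k$-subharmonic functions that are close in $L^1$ are glued across a thin layer. We derive (1.2) in Section 5 and treat unbounded functions in Section 6. The examples are in Section 7.

The plan of modifying functions in a layer and comparing total masses comes from [DTW, DWZ], where the modification is a Perron lifting. We use explicit sup-convolutions instead. Their analysis combines the doubling of variables with a concave modulus, due to Ishii and Lions [IL], with an observation behind Korevaar's gradient estimate [K]: $\sigma_k$ is nondegenerate in a direction of negative curvature. For the $k$-Hessian operator no condition like (1.1) is needed [TW]. Our situation is closer to that of the complex Monge–Ampère operator; compare Demailly's conditions on the unbounded locus [D] and Cegrell's example [C].

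## 2. Integral estimates

We use the following standard facts [CNS]. The set $\mathcal K(p)$ is a closed convex cone containing the nonnegative matrices. On $\Gamma_k$ one has $\partial\sigma_l/\partial\kappa_i>0$ for $1\le l\le k$, and $\sigma_k=0$ on $\partial\Gamma_k$. By definition,
$$R^Tg_pR=g_q,\quad N\in\mathcal K(p)\quad\Longrightarrow\quad R^TNR\in\mathcal K(q). \tag{2.1}$$

For $0\le\lambda\le1$, define $SH_k^\lambda$ in the same way as $SH_k$, but with the condition $D^2h+\lambda I\in\mathcal K(Dh)$. Membership is a local property and is preserved by finite maxima. A $C^2$ function belongs to this class exactly when it satisfies the condition pointwise.

In this section $u\in C^\infty\cap SH^\lambda_k(\Omega)$. Write
$$W=\sqrt{1+|Du|^2},\quad X=Du/W,\quad g=g_{Du},\quad A=DX=W^{-1}g^{-1}D^2u .$$
Put $S_0=I$, $S_l=H_lI-AS_{l-1}$ and $G_l=S_lg^{-1}$. We set $H_0=1$, and quantities with negative index are zero. The Newton tensors $S_l$ are the coefficients of $\operatorname{adj}(I+tA)$ and are divergence free [R]. Thus, for every vector field $Y$,
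$$\operatorname{div}(S_lY)=\operatorname{tr}(S_lDY),\qquad \operatorname{tr}S_l=(n-l)H_l,\qquad \operatorname{div}(S_{l-1}X)=lH_l. \tag{2.2}$$

Since $I\le Wg$, we have $\kappa+\lambda\mathbf 1\in\overline\Gamma_k$, where $\mathbf 1=(1,\dots,1)$. Let $E_l=\sum_{i=0}^l\sigma_i(\kappa+\lambda\mathbf 1)$. Expanding in $\lambda$ gives
$$-C\lambda E_{l-1}\le H_l\le CE_l,\qquad E_l\le H_l+CE_{l-1}\qquad(l\le k). \tag{2.3}$$
We have $S_l=g^{-1/2}\hat S_lg^{1/2}$, where $\hat S_l$ is symmetric with eigenvalues $\partial\sigma_{l+1}/\partial\kappa_i$. For $j\le k-1$, the first derivatives of $\sigma_{j+1}$ at $\kappa+\lambda\mathbf 1$ are nonnegative and sum to $(n-j)\sigma_j$. The same expansion therefore gives $|\hat S_l|\le CE_l$ for $l\le k-1$. As $|g^{-1/2}Du|\le1$, for these $l$ we get
$$|G_l|+|G_lDu|\le CE_l,\qquad |S_l|+|S_l^TDu|\le CWE_l. \tag{2.4}$$

**Lemma 2.1.** *For $1\le l\le k$ and $\varphi\in C^2(\Omega)$,*
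$$S_{l-1}X\cdot D\varphi=lH_{l-1}X\cdot D\varphi-\operatorname{tr}(G_{l-2}D^2\varphi)+\operatorname{div}(G_{l-2}D\varphi). \tag{2.5}$$
*If $\varphi$ has compact support and $\chi\in C^1(\mathbb R)$, then*
$$\Big|\int\chi(u)S_{l-1}X\cdot D\varphi\Big|\le C\int\big(|\chi(u)|+|\chi'(u)|\big)\big(|D\varphi|E_{l-1}+|D^2\varphi|E_{l-2}\big). \tag{2.6}$$

**Proof.** For $Y=g^{-1}D\varphi=D\varphi-(X\cdot D\varphi)X$ we have
$$DY=g^{-1}D^2\varphi-(X\cdot D\varphi)A-X\otimes A^TD\varphi .$$
By (2.2),
$$\operatorname{div}(G_{l-2}D\varphi)=\operatorname{tr}(G_{l-2}D^2\varphi)-(l-1)H_{l-1}X\cdot D\varphi-AS_{l-2}X\cdot D\varphi.$$
Substituting $AS_{l-2}=H_{l-1}I-S_{l-1}$ gives (2.5). Integration by parts and (2.4) give (2.6). $\square$

**Lemma 2.2.** (i) *If $B_{2r}\subset\Omega$, $r\le1$ and $l\le k$, then $\int_{B_r}E_l\le C_nr^{n-l}$.*

(ii) *If $|u|\le M$, $K\subset\Omega$ is compact and $l\le k-1$, then $\int_KWE_l\le C(n,M,K,\Omega)$.*

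**Proof.** Let $\zeta\ge0$ be a cut-off function. By (2.2), (2.3) and (2.6), for $l\ge1$,
$$\int\zeta E_l\le C\int\big((\zeta+|D\zeta|)E_{l-1}+|D^2\zeta|E_{l-2}\big).$$
Since $E_0=1$, (i) follows by induction and covering.

For (ii), take $\varphi=u$ in (2.5), with $l+1$ in place of $l$:
$$WH_l=S_lX\cdot Du+(l+1)H_l/W-\operatorname{div}(G_{l-1}Du).$$
Also,
$$\int\zeta S_lX\cdot Du=-(l+1)\int\zeta uH_{l+1}-\int uS_lX\cdot D\zeta .$$
Hence $\int\zeta WH_l\le C$ by (i), (2.4) and (2.6). Now use $WE_l\le WH_l+CWE_{l-1}$ and induction. $\square$

The next lemma is the classical density estimate of minimal surface theory; see also [DTW, Lemma 2.5].

**Lemma 2.3.** *Let $u\in C^\infty\cap SH_1(B_r(x_0))$. Its subgraph meets the ball $\mathcal B_r\subset\mathbb R^{n+1}$ centred at $(x_0,u(x_0))$ in a set of volume at least $c_nr^{n+1}$.*

**Proof.** Let $V(\rho)>0$ be the volume of the subgraph in $\mathcal B_\rho$. The unit field $(X,-1/W)$ has nonnegative divergence and is the inner normal along the graph. So for a.e. $\rho$ the area of the graph in $\mathcal B_\rho$ is at most $V'(\rho)$. The isoperimetric inequality gives $V^{n/(n+1)}\le CV'$, which we integrate. $\square$

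In particular $|B_r(x_0)\cap\{u>u(x_0)-r\}|\ge c_nr^n/2$. Hence a sequence in $C^\infty\cap SH_1$ that converges locally in measure to a function in $SH_1$ is locally uniformly bounded above.

## 3. Smoothing

For bounded $v\in SH^\lambda_k(\Omega)$ consider the usual sup-convolution [CIL]
$$v^t(x)=\sup_{y\in\Omega}\Big\{v(y)-\frac{|x-y|^2}{2t}\Big\}.$$
We work in $\Omega'\Subset\Omega$, with $2t\operatorname{osc}v<\operatorname{dist}(\Omega',\partial\Omega)^2$. There the supremum is attained, and $v^t$ is Lipschitz and semiconvex. The next lemma controls $D^2v^t$ relative to every metric $g_q$ at once.

**Lemma 3.1.** *Let $\beta=2/t+4\lambda$. If $h$ touches $v^t$ from above at $x_0\in\Omega'$, then at $x_0$*
$$D^2h+2\lambda I+\beta(Dh-q)\otimes(Dh-q)\in\mathcal K(q)\qquad\text{for all }q\in\mathbb R^n. \tag{3.1}$$

**Proof.** Let $y_0$ attain the supremum, so that $p:=Dh(x_0)=(y_0-x_0)/t$. Rotate the hyperplane $\{(\xi,q\cdot\xi)\}$ onto $\{(\xi,p\cdot\xi)\}$ about their intersection, through an angle at most $\pi/2$. (If $p=q$, use the identity.) Write the image of $(\xi,q\cdot\xi)$ as $(R\xi,p\cdot R\xi)$. Each point moves by at most $\sqrt2$ times its distance from the second hyperplane. Hence
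$$R^Tg_pR=g_q,\qquad |R\xi-\xi|^2\le2\big((p-q)\cdot\xi\big)^2. \tag{3.2}$$

For small $\xi$,
$$v(y_0+R\xi)\le h(x_0+\xi)+\frac{|y_0-x_0+(R-I)\xi|^2}{2t},$$
with equality at $\xi=0$. As a function of $y=y_0+R\xi$, the right side has gradient $p$ at $y_0$, and its Hessian $N$ satisfies
$$R^TNR=D^2h+t^{-1}(R-I)^T(R-I).$$
Now $N+\lambda I\in\mathcal K(p)$, so $R^T(N+\lambda I)R\in\mathcal K(q)$. By (3.2), the matrix in (3.1) dominates this one. $\square$

Applying the lemma to $h-\psi$ with $q=Dh$, we find that for $v\in SH_k$ and $\psi\in C^2$,
$$v^t+\psi\in SH_k^{\lambda}\quad\text{whenever}\quad |D^2\psi|+2|D\psi|^2/t\le\lambda. \tag{3.3}$$

Local smooth approximation in $SH_k$ was obtained in [DWZ] through obstacle problems. Lemma 3.1 gives a direct construction.

**Lemma 3.2.** *Let $v\in SH^\lambda_k(\Omega)$ be bounded, $\lambda\le1/2$ and $\Omega'\Subset\Omega$. There are $v_j\in C^\infty\cap SH_k^{2\lambda}(\Omega')$ with $v\le v_j\le\sup v+1/j$ that converge pointwise to $v$. The convergence is uniform if $v$ is continuous, and holds in $C^2_{loc}$ on any open set where $v$ is $C^2$.*

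**Proof.** With a mollifier $\varrho_\varepsilon$, put
$$F=\beta^{-1}\log\big(\varrho_\varepsilon*e^{\beta v^t}\big).$$
Fix $x$, and let $\langle\cdot\rangle$ be the average with respect to $\varrho_\varepsilon(x-y)e^{\beta v^t(y)}dy$. Then $q:=DF(x)=\langle Dv^t\rangle$. The singular part of the Hessian of a semiconvex function is nonnegative, so
$$D^2F(x)\ge\big\langle D^2v^t+\beta(Dv^t-q)\otimes(Dv^t-q)\big\rangle,$$
where $D^2v^t$ is the Aleksandrov Hessian. By (3.1) and the convexity of $\mathcal K(q)$, we get $D^2F(x)+2\lambda I\in\mathcal K(q)$.

As $\varepsilon\to0$, $F\to v^t$ uniformly. As $t\to0$, $v^t\downarrow v$. Where $v$ is $C^2$ and $t$ is small, the maximizer $y$ solves $y-tDv(y)=x$, and $Dv^t(x)=Dv(y)$. So $v^t\to v$ in $C^2_{loc}$ there. Take a diagonal sequence and add small constants. $\square$

## 4. Gluing

For a symmetric matrix $N$, let $N'$ be the matrix obtained by replacing its last row and column by zeros. For $\xi\in\mathbb R^n$ let $\xi'=(\xi_1,\dots,\xi_{n-1},0)$.

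**Lemma 4.1.** *If $N\in\mathcal K(0)$ and $N_{nn}\le-\gamma<0$, then $N'-\frac\gamma nI\in\mathcal K(0)$.*

**Proof.** Average $N$ with its reflection in $x_n$ and then increase the last diagonal entry. This shows that $N'-\gamma e_n\otimes e_n\in\mathcal K(0)$. Let $\kappa$ be its vector of eigenvalues, with $\kappa_n=-\gamma$. By approximation we may assume $\kappa\in\Gamma_k$.

Put $\kappa(s)=\kappa+s(e_n-\mathbf 1/n)$ for $0\le s\le\gamma$. Its last entry is negative. So, as long as $\kappa(s)\in\Gamma_k$, we have $\sigma_{k-1}=\partial_n\sigma_k+\kappa_n\partial_n\sigma_{k-1}\le\partial_n\sigma_k$, and
$$\frac d{ds}\sigma_k(\kappa(s))=\partial_n\sigma_k-\frac{n-k+1}n\sigma_{k-1}\ge0.$$
Thus $\kappa(s)$ cannot reach $\partial\Gamma_k$, and $\kappa(\gamma)\in\Gamma_k$. $\square$

Fix $M\ge1$. For large $L$ put
$$a=\frac{4M}{\log L},\qquad\omega(\rho)=a\log(1+L\rho^{4/5}).$$
For $u\in C^\infty\cap SH_k(\Omega)$ with $|u|\le M$, define the envelope
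$$v(x)=\sup_{y\in\Omega}\{u(y)-\omega(|x-y|)\}\ge u(x). \tag{4.1}$$
Where $v>u$, the envelope is so strongly subharmonic that it tolerates large perturbations.

**Lemma 4.2.** *Let $\Omega'\Subset\Omega$ and $L\ge L_0(n,M,\Omega',\Omega)$. Suppose $\psi\in C^2(\Omega')$ satisfies*
$$\psi\ge0,\qquad|D\psi|\le\frac1a,\qquad D^2\psi\le\frac{I+D\psi\otimes D\psi}{4na}. \tag{4.2}$$
*Then $\max(u,v-\psi)\in SH_k(\Omega')$. In particular $v\in SH_k(\Omega')$.*

**Proof.** It suffices to consider $h$ touching $v-\psi$ from above at a point $x_0$ where $v-\psi>u$. Only points with $\omega(|x_0-y|)\le2M$ matter in (4.1). So the supremum is attained at some $y_0$ with $0<\rho:=|y_0-x_0|\le L^{-5/8}$. Choose axes with $y_0-x_0=\rho e_n$. Since $\omega$ is concave,
$$P:=\omega'(\rho)\ge\tfrac25aL^{5/8},\qquad m:=-\frac{\omega''(\rho)}{P^2}=\frac1a+\frac1{5P\rho}. \tag{4.3}$$

The function $u(y)-\omega(|x-y|)-\psi(x)-h(x)$ has a local maximum at $(x_0,y_0)$. Put $N=D^2u(y_0)$, $p=Dh(x_0)$ and $q=D\psi(x_0)$. Then $Du(y_0)=Pe_n=p+q$. Using $P/\rho\le5mP^2$, we also have, for all $\xi,\zeta\in\mathbb R^n$,
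$$N(\zeta,\zeta)\le(D^2h+D^2\psi)(\xi,\xi)+5mP^2|\zeta'-\xi'|^2-mP^2(\zeta_n-\xi_n)^2. \tag{4.4}$$
In particular $N_{nn}\le-mP^2$. The matrix $g_{Pe_n}^{-1/2}Ng_{Pe_n}^{-1/2}$ lies in $\mathcal K(0)$, has the same upper left block as $N$, and has last diagonal entry at most $-m/2$. By Lemma 4.1,
$$B:=N'-\frac m{2n}I\in\mathcal K(0).$$

Completing the square gives
$$g_p(\xi,\xi)=|\xi'|^2+\frac{(p'\cdot\xi')^2}{1+p_n^2}+(1+p_n^2)\Big(\xi_n+\frac{p_n\,p'\cdot\xi'}{1+p_n^2}\Big)^2.$$
Hence $g_p=R^TR$ for a matrix $R$ with
$$(R\xi)'=\Big(I+\frac{p'\otimes p'}{1+p_n^2}\Big)^{1/2}\xi'.$$
For large $L$, (4.2) and (4.3) give $|q|\le P/2$ and $20|q|^4P^{-2}\le1/(4n)$. As $p'=-q'$, it follows that $|(R\xi)'-\xi'|\le2|q|^2P^{-2}|\xi|$. Taking $\zeta=(R\xi)'$ in (4.4), we obtain
$$\begin{aligned}(D^2h+D^2\psi-R^TBR)(\xi,\xi)&\ge\frac m{2n}\big(|\xi|^2+(p\cdot\xi)^2\big)+mP^2\xi_n^2-\frac m{4n}|\xi|^2\\&\ge\frac m{4n}\big(|\xi|^2+(q\cdot\xi)^2\big),\end{aligned}$$
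because $q\cdot\xi=P\xi_n-p\cdot\xi$. Since $m\ge1/a$, (4.2) yields $D^2h\ge R^TBR$. This matrix lies in $\mathcal K(p)$ by (2.1). $\square$

**Theorem 4.1.** *Given $\Omega'\Subset\Omega$ and $M\ge1$, there are $\delta_0,C_0>0$ with the following property. Let $u_1,u_2\in C^\infty\cap SH_k(\Omega)$ satisfy*
$$|u_i|\le M,\qquad\|u_1-u_2\|_{L^1(\Omega)}\le\delta,\qquad 0<\delta\le\delta_0. \tag{4.5}$$
*Put $r=C_0/|\log\delta|$, and let $\eta\in C^2(\Omega)$ with $|D\eta|,|D^2\eta|\le1$. Then there is $w\in C^\infty\cap SH_k^r(\Omega')$ with $|w|\le M+1$, such that $w=u_1$ near $\{\eta\ge r\}$ and $w=u_2$ near $\{\eta\le-r\}$.*

**Proof.** We work on fixed intermediate open sets between $\Omega'$ and $\Omega$, and take $\delta_0$ small. Put
$$d=(2\delta/c_n)^{1/(n+1)},\quad L=d^{-1/50},\quad\tau=d^{3/5},\quad b=\frac1{8na},\quad s=\frac{2+2M}b.$$
Then $s$ is comparable to $1/|\log\delta|$, and we choose $C_0$ so that $5s\le r$. Let $v_i$ be the envelope (4.1) of $u_i$, and put $\eta_1=\eta$, $\eta_2=-\eta$.

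**Step 1.** We compare the envelopes. By Lemma 2.3 and (4.5), for each $y$ there is $\tilde y\in B_d(y)$ with $u_2(\tilde y)\ge u_1(y)-d$. The same holds with the indices exchanged. The function $\omega$ is subadditive and $\omega(\rho)\le L\rho^{4/5}$. Hence $|v_i(x)-v_i(y)|\le L|x-y|^{4/5}$, and
$$|v_1-v_2|\le d+Ld^{4/5}\le\tau,\qquad0\le v_i^d-v_i\le L(2Ld)^{2/3}\le\tau. \tag{4.6}$$
Here $v_i^d$ is the sup-convolution of Section 3 with $t=d$.

**Step 2.** We pass from $u_i$ to $v_i$. Choose a smooth $\gamma$ with $0\le\gamma'\le b$, equal to $0$ on $(-\infty,0]$ and to $\arctan b$ on $[2/b,\infty)$. Let $\theta(t)=\int_0^t\tan\gamma$. Then
$$0\le\theta'\le b,\qquad0\le\theta''\le b(1+\theta'^2),\qquad\theta(s)\ge2M.$$
So $\psi_i=\theta(\eta_i-3s)$ satisfies $D^2\psi_i\le2bI+bD\psi_i\otimes D\psi_i$, and (4.2) holds. By Lemma 4.2,
$$U_i=\max(u_i,v_i-\psi_i)\in SH_k.$$
This function equals $v_i$ on $\{\eta_i\le3s\}$ and $u_i$ on $\{\eta_i\ge4s\}$.

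**Step 3.** We pass from $v_1$ to $v_2$. Fix a smooth $\Theta:\mathbb R\to[-1,2]$ with $\Theta=-1$ outside $(0,2)$ and $\Theta(1)=2$. Put
$$Z_i=\max\big(v_i,\ v_i^d+\tau\Theta(\eta_i/s)\big).$$
Since $C(\tau+\tau^2/d)s^{-2}\le r/2$, (3.3) shows that $Z_i\in SH_k^{r/2}$. By (4.6), $Z_i=v_i$ outside $\{0<\eta_i<2s\}$, and $Z_i>Z_{3-i}$ near $\{\eta_i=s\}$. Define
$$w_0=\begin{cases}\max(Z_1,Z_2)&\text{on }\{|\eta|\le s\},\\ Z_i&\text{on }\{s\le\eta_i\le5s/2\},\\ U_i&\text{on }\{\eta_i\ge5s/2\}.\end{cases}$$
The definitions agree near each interface. Thus $w_0\in SH_k^{r/2}$, $|w_0|\le M+2\tau$, and $w_0=u_i$ on $\{\eta_i>4s\}$.

**Step 4.** Let $w_j\in C^\infty\cap SH^r_k$, $j\ge1$, approximate $w_0$ as in Lemma 3.2. Take a cut-off function $\zeta$, compactly supported in $\{|\eta|>4s\}$ and equal to $1$ near $\overline{\Omega'}\cap\{|\eta|\ge5s\}$. On the support of $\zeta$, the functions $\zeta w_0+(1-\zeta)w_j$ converge to $w_0$ in $C^2$, and $D^2w_0+rI$ lies in the interior of $\mathcal K(Dw_0)$. For large $j$ they therefore have all the required properties. $\square$

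## 5. Stability for bounded functions

**Lemma 5.1.** *Let $\Omega'\Subset\Omega$, and let $u_1,u_2\in C^\infty\cap SH_k(\Omega)$ satisfy (4.5) with $\delta_0$ small. If $\varphi\in C_c^2(\Omega')$ and $\|\varphi\|_{C^2}\le1$, then*
$$\Big|\int\varphi\,(H_k[u_1]-H_k[u_2])\Big|\le\frac C{|\log\delta|}. \tag{5.1}$$
*If $l\le k-1$ and $\chi\in C^1(\mathbb R)$, then also*
$$\Big|\int\varphi\,\big(\chi(u_1)H_l[u_1]-\chi(u_2)H_l[u_2]\big)\Big|\le\frac{C\|\chi\|_{C^1}}{|\log\delta|^{1/2}}. \tag{5.2}$$
*The constants depend only on $n,M,\Omega',\Omega$.*

**Proof.** We apply Theorem 4.1 on a neighbourhood of $\overline{\Omega'}$.

For $r<t<1$ take $\eta=\varphi-t$. Then $w-u_2$ has compact support in $\{\varphi>t-r\}$. By (2.2), (2.3) and Lemma 2.2(i),
$$\int_{\{\varphi>t-r\}}H_k[u_2]=\int_{\{\varphi>t-r\}}H_k[w]\ge\int_{\{\varphi>t+r\}}H_k[u_1]-Cr.$$
Integrating in $t$ gives
$$\int\varphi^+H_k[u_2]\ge\int(\varphi-2r)^+H_k[u_1]-Cr\ge\int\varphi^+H_k[u_1]-Cr.$$
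Exchanging $u_1$ with $u_2$, and $\varphi$ with $-\varphi$, proves (5.1).

For (5.2), assume $\|\chi\|_{C^1}\le1$ and fix a coordinate $x_i$. Put $\varepsilon=\sqrt{2r}$ and $\eta=\varepsilon^2\sin(x_i/\varepsilon)$. For $f\in\{u_1,u_2,w\}$ let $T[f]=\varphi\chi(f)(S_l[f])_{ii}$.

Let $h$ be smooth and $2\pi$-periodic with mean $1$, and let $F$ be a periodic primitive of $h-1$. Integrate the first identity in (2.2) with $Y=\varepsilon F(x_i/\varepsilon)\varphi\chi(f)e_i$. By (2.4) and Lemma 2.2(ii),
$$\Big|\int\big(h(x_i/\varepsilon)-1\big)T[f]\Big|\le C\varepsilon\int_{\Omega'}WE_l\le C\varepsilon,$$
where $W$ and $E_l$ are computed for $f$.

Fix two such functions $h_1,h_2$, supported in $\{\sin>1/2\}$ and $\{\sin<-1/2\}$ respectively. Then $h_j(x_i/\varepsilon)T[w]=h_j(x_i/\varepsilon)T[u_j]$. So both $\int T[u_1]$ and $\int T[u_2]$ are within $C\varepsilon$ of $\int T[w]$. Sum over $i$ and use $\operatorname{tr}S_l=(n-l)H_l$. $\square$

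Let $u\in SH_k(\Omega)$ be locally bounded and $\varphi\in C^2_c(\Omega)$. By Lemma 3.2 there is a uniformly bounded sequence of smooth $H_k$-subharmonic functions $u_j$ converging to $u$ in $L^1$ near $\operatorname{supp}\varphi$. By (5.1),
$$\int\varphi\,d\mu_k[u]:=\lim_{j\to\infty}\int\varphi H_k[u_j]$$
exists and is the same for all such sequences. This defines a nonnegative Radon measure, which depends locally on $u$. It equals $H_k[u]\,dx$ on any open set where $u$ is $C^2$. As $SH_k\subset SH_l$, the measures $\mu_l[u]$ are also defined for $1\le l\le k$.

**Theorem 5.1.** *Let $u,v\in SH_k(\Omega)$ with $|u|,|v|\le M$ and $\|u-v\|_{L^1(\Omega)}\le1/2$, and let $\Omega'\Subset\Omega$. Then (1.2) holds for all $\varphi\in C_c^2(\Omega')$, with $C=C(n,M,\Omega',\Omega)$.*

**Proof.** When $\|u-v\|_{L^1}$ is small, pass to the limit in (5.1). Otherwise use Lemma 2.2(i). $\square$

**Remark 5.1.** By uniform approximation, (5.2) also holds for continuous $u_1,u_2\in SH_k$, with $\mu_l[u_i]$ in place of $H_l[u_i]\,dx$.

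## 6. Weak continuity

Write $u\vee s=\max(u,s)$.

**Lemma 6.1.** *If $u\in C^\infty\cap SH_k(\Omega)$, $1\le l\le k$, $s\in\mathbb R$ and $\varphi\in C^2_c(\Omega)$, then*
$$\int\varphi H_l[u]-\int\varphi\,d\mu_l[u\vee s]=-\frac1l\int_{\{u<s\}}S_{l-1}X\cdot D\varphi.$$

**Proof.** We may assume that $u$ is bounded. Near $\operatorname{supp}\varphi$, the function $u^t$ is smooth for small $t$ and tends to $u$ in $C^2$. Put $\beta=2/t$ and
$$F=\beta^{-1}\log(e^{\beta u^t}+e^{\beta s}).$$
Both $u^t$ and the constant $s$ satisfy (3.1) with $\lambda=0$. The averaging argument of Lemma 3.2 therefore gives $F\in SH_k$. Moreover $F\to u\vee s$ uniformly as $t\to0$.

We have $X[F]=\vartheta X[u^t]$ for a smooth function $\vartheta$ with values in $[0,1]$. It tends to $1$ on $\{u>s\}$ and to $0$ on $\{u<s\}$. By Cramer's rule, $\operatorname{adj}(B+X\otimes\xi)X=\operatorname{adj}(B)X$ for all $B$ and $\xi$. Hence
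$$(S_{l-1}X)[F]=\vartheta^l\,(S_{l-1}X)[u^t].$$
Since $X[u]=0$ a.e. on $\{u=s\}$, the result follows from (2.2) and dominated convergence. $\square$

Fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, and put $\chi_T(s)=\chi(s+T)$. For $u\in SH_k(\Omega)$ define
$$\nu_{l,T}[u]=\int_{-T-1}^{-T}\mu_l[u\vee s]\,|\chi_T'(s)|\,ds.$$
For smooth $u$, Lemma 6.1 and (2.6) give
$$\Big|\int\varphi H_l[u]-\int\varphi\,d\nu_{l,T}[u]\Big|\le C\|\varphi\|_{C^2}\sum_{i=0}^{l-1}\int_{\operatorname{supp}\varphi\cap\{u<-T\}}H_i[u]. \tag{6.1}$$

**Lemma 6.2.** *Let $u_j\in C^\infty\cap SH_k(\Omega)$ converge locally in measure to $u\in\mathcal D_k(\Omega)$. For compact $K\subset\Omega$ and $0\le l\le k-1$,*
$$\lim_{T\to\infty}\limsup_{j\to\infty}\int_{K\cap\{u_j<-T\}}H_l[u_j]=0.$$

**Proof.** For $l=0$ this holds because $u$ is finite a.e. Assume it for all indices below $l$ and all compact sets. Let $0\le\varphi\le1$ be a cut-off function equal to $1$ on $K$.

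The measures $\nu_{l,T+1}[u_j]$ and $H_l[u_j]\,dx$ agree on the open set $\{u_j>-T-1\}$, and $\chi_T(u_j)=1$ outside it. By (6.1) and the induction hypothesis,
$$\lim_{T\to\infty}\limsup_{j\to\infty}\Big|\int\varphi\chi_T(u_j)H_l[u_j]-\int\varphi\chi_T(u_j)\,d\nu_{l,T+1}[u_j]\Big|=0. \tag{6.2}$$

Fix $s\in[-T-2,-T-1]$, and let $f_j\ge u\vee s$ be the smooth approximations of $u\vee s$ from Lemma 3.2. By the observation after Lemma 2.3, the functions $u_j\vee s$ are locally uniformly bounded. Thus $u_j\vee s-f_j\to0$ in $L^1$ near $\operatorname{supp}\varphi$. Since $\chi_T(u_j)=\chi_T(u_j\vee s)$, Remark 5.1 gives
$$\limsup_j\int\varphi\chi_T(u_j)\,d\mu_l[u_j\vee s]=\limsup_j\int\varphi\chi_T(f_j)H_l[f_j]\le\sup_j\int_{A_T}H_l[f_j],$$
where $A_T=\operatorname{supp}\varphi\cap\{u<-T\}$.

For large $T$, condition (1.1) gives a cover of $A_T$ by balls with $\sum r_i^{n-k+1}$ as small as we wish. In particular the radii are small. By Lemma 2.2(i), the last integral is at most $C\sum r_i^{n-l}\le C\sum r_i^{n-k+1}$, uniformly in $j$ and $s$.

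Now integrate in $s$. Fatou's lemma applies to the upper limit because the masses are uniformly bounded. Together with (6.2), this completes the induction. $\square$

**Theorem 6.1.** *Let $1\le k\le n$. To each $u\in\mathcal D_k(\Omega)$ there corresponds a nonnegative Radon measure $\mu_k[u]$, depending locally on $u$, with the following properties.*

(i) *$\mu_k[u]=H_k[u]\,dx$ on any open set where $u$ is $C^2$.*

(ii) *If $u_j,u\in\mathcal D_k(\Omega)$ and $u_j\to u$ a.e., or just locally in measure, then $\mu_k[u_j]\to\mu_k[u]$ weakly.*

(iii) *$\mu_k[u](B_r)\le C_nr^{n-k}$ whenever $B_{2r}\subset\Omega$ and $r\le1$.*

**Proof.** Let $\varphi\in C_c^2(\Omega')$ with $\Omega'\Subset\Omega$. Applying Lemma 3.2 to the truncations of $u$ gives a sequence $f_j\in C^\infty\cap SH_k(\Omega')$ that converges to $u$ in measure.

Consider any such sequence. For each $T$, Theorem 5.1 and dominated convergence in $s$ show that
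$$\int\varphi\,d\nu_{k,T}[f_j]\to\int\varphi\,d\nu_{k,T}[u].$$
By (6.1) and Lemma 6.2,
$$\lim_{T\to\infty}\limsup_{j\to\infty}\Big|\int\varphi H_k[f_j]-\int\varphi\,d\nu_{k,T}[u]\Big|=0.$$
Therefore both limits in
$$\int\varphi\,d\mu_k[u]:=\lim_{T\to\infty}\int\varphi\,d\nu_{k,T}[u]=\lim_{j\to\infty}\int\varphi H_k[f_j] \tag{6.3}$$
exist and agree. This defines a nonnegative Radon measure, depending locally on $u$ and extending the definition of Section 5. Property (i) follows, and (iii) follows from Lemma 2.2(i).

For (ii), apply (6.3) to each $u_j$. We obtain $f_j\in C^\infty\cap SH_k(\Omega')$ with $f_j-u_j\to0$ in measure and
$$\Big|\int\varphi H_k[f_j]-\int\varphi\,d\mu_k[u_j]\Big|<1/j.$$
Then $f_j\to u$ in measure, and (6.3) gives convergence against $\varphi$. By (iii), the convergence extends to all $\varphi\in C_c(\Omega)$. $\square$

## 7. Examples and remarks

Let $1<k<n$ and $m=k-1$. Write $x=(y,z)\in\mathbb R^m\times\mathbb R^{n-m}$ and $\rho=|y|$. Put $\Lambda=100n$ and $B=B_{1/\Lambda}(0)$.

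**Theorem 7.1.** *The function $u=\log|y|+\frac\Lambda2|z|^2$ belongs to $SH_k(B)$. There are $w^0_\varepsilon,w^1_\varepsilon\in C^\infty\cap SH_k(B)$ that agree outside a fixed compact subset of $B$, converge a.e. to $u$ as $\varepsilon\to0$, and satisfy*
$$\lim_{\varepsilon\to0}\int_Bz_1\big(H_k[w^1_\varepsilon]-H_k[w^0_\varepsilon]\big)\ne0. \tag{7.1}$$
*Hence $H_k$ has no weakly continuous extension to $u$, although $u$ satisfies (1.1) with $n-k+1$ replaced by any larger number.*

**Proof.** **Step 1.** Let $f=f(z)$ be smooth and compactly supported in $\{|z|<1/(2\Lambda)\}$, with $|f|,|Df|,|D^2f|\le1$. Put
$$Q=\rho^2+\varepsilon^2e^{2f},\qquad v=v^f_\varepsilon=\tfrac12\log Q+\tfrac\Lambda2|z|^2,\qquad\vartheta=\rho^2/Q.$$
Then $q:=D_zv=(1-\vartheta)Df+\Lambda z$ satisfies $|q|\le2$.

For $y\ne0$ and $\xi=(\xi_y,\xi_z)$, let $s=y\cdot\xi_y/\rho^2$ and $b=Df\cdot\xi_z$, and let $\xi_\perp$ be the part of $\xi_y$ orthogonal to $y$. Then $Dv\cdot\xi=\vartheta s+q\cdot\xi_z$, and
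$$D^2v(\xi,\xi)\ge Q^{-1}|\xi_\perp|^2+(\Lambda-1)|\xi_z|^2+\big[2\vartheta(1-\vartheta)(s-b)^2-\vartheta s^2\big].$$
If $\vartheta\le1/4$, the bracket is at least $-3\vartheta b^2\ge-|\xi|^2$. If $\vartheta\ge1/4$, it is at least $-4(\vartheta s)^2\ge-20g_{Dv}(\xi,\xi)$. On the hyperplane $s=0$ we have $g_{Dv}\le5I$ and, for small $\varepsilon$, $D^2v\ge(\Lambda-1)I$.

So, relative to $g_{Dv}$, the least eigenvalue of $D^2v$ is at least $-20$ and the others exceed $20(n-1)$. The curvatures therefore lie in $\Gamma_{n-1}\subset\Gamma_k$. These bounds extend to $y=0$ by continuity when $\varepsilon>0$. For $\varepsilon=0$ they show that $u\in SH_k(B)$.

Let $\zeta(\rho)$ be a cut-off function equal to $1$ for $\rho\le1/(4\Lambda)$ and to $0$ for $\rho\ge1/(2\Lambda)$. Put
$$w^0_\varepsilon=v^0_\varepsilon,\qquad w^1_\varepsilon=\zeta v^f_\varepsilon+(1-\zeta)v^0_\varepsilon.$$
Away from $y=0$, both converge smoothly to $u$, whose curvatures lie in the open cone. So both are $H_k$-subharmonic for small $\varepsilon$.

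**Step 2.** By (2.2) and (2.5), the integral in (7.1) equals
$$-\int_B\big((H_mZ_1)[w_\varepsilon^1]-(H_mZ_1)[w_\varepsilon^0]\big), \tag{7.2}$$
where $Z$ is the $z$-component of $X$. Only an arbitrarily small neighbourhood of $\{y=0\}$ contributes in the limit.

For $v=v_\varepsilon^f$ put $\alpha=v_\rho/W\in[0,1)$. The curvatures of $v$ are $\alpha/\rho$, repeated $m-1$ times, together with those of $v$ as a function of $(\rho,z)$. The latter are at least $-20$. All but the largest of them are bounded, because $D_z^2v$ is bounded. Their sum is $\alpha_\rho+\operatorname{div}_zZ=\alpha_\rho+O(1)$, because $|D_zv_\rho|\le2v_\rho$. Hence $\alpha_\rho\ge-C$ and, uniformly in $\varepsilon$ and $z$,
$$\int|\alpha_\rho|\,d\rho\le C,\qquad\rho^{m-1}H_m=\alpha^{m-1}\alpha_\rho+O(1+\rho|\alpha_\rho|).$$

Let $\Phi(q)=q_1/\sqrt{1+|q|^2}$. Since $\vartheta=\rho v_\rho$,
$$Z_1=\sqrt{1-\alpha^2}\,\Phi(q)=\sqrt{1-\alpha^2}\,\Phi(\Lambda z+Df)+O(\rho).$$
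For $\varepsilon\le h$ with $h$ small, $\alpha$ equals $0$ at $\rho=0$ and $1-O(h^2)$ at $\rho=h$. Consequently
$$\int_{\{\rho<h\}}H_mZ_1\,dy=\gamma_m\Phi(\Lambda z+Df)+O(h),\qquad\gamma_m=|S^{m-1}|\int_0^1t^{m-1}\sqrt{1-t^2}\,dt.$$
Thus (7.2) tends to
$$-\gamma_m\int\big(\Phi(\Lambda z+Df)-\Phi(\Lambda z)\big)\,dz.$$
The first variation of this expression at $f=0$ is $\gamma_m\Lambda\int f(z)\,(\Delta\Phi)(\Lambda z)\,dz$. Now $\Phi=q_1-\frac12q_1|q|^2+\cdots$ is not harmonic near $0$. So the limit is nonzero for a suitable small $f$. $\square$

The functions just constructed also satisfy
$$-C|\log\varepsilon|\le w^i_\varepsilon\le C,\qquad\|w^1_\varepsilon-w^0_\varepsilon\|_{L^1(B)}\le C\int_B\frac{\varepsilon^2}{\rho^2+\varepsilon^2}\le C\varepsilon. \tag{7.3}$$

**Theorem 7.2.** *For $1<k<n$ there are $\varphi\in C_c^\infty(B_1)$, $c>0$ and uniformly bounded $U^0_\varepsilon,U^1_\varepsilon\in SH_k(B_1)$ such that $0<\delta_\varepsilon:=\|U^1_\varepsilon-U^0_\varepsilon\|_{L^1}\to0$ and*
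$$\Big|\int\varphi\,d\mu_k[U^1_\varepsilon]-\int\varphi\,d\mu_k[U^0_\varepsilon]\Big|\ge\frac c{|\log\delta_\varepsilon|}.$$

**Proof.** We insert many small copies of $w_\varepsilon^i$ into the graph of $F=(1+x_1^2+\dots+x_k^2)^{1/2}$, whose curvatures lie in $\Gamma_k$.

Subtract from $F$ a small bump supported in $B_{1/4}$, to obtain $F_1\in SH_k(\mathbb R^n)$ with $F_1(0)<1$. Choose $r_1<1/4$ and $c_1<1$ such that $F_1<c_1$ on $\overline B_{r_1}$. For $r_0<r_1$ define $\Psi(r)$, $r\ge r_0$, by
$$\Psi(r_1)=c_1,\qquad\Psi'/\sqrt{1+\Psi'^2}=(r_0/r)^{1/n}.$$
The curvature vector of $\Psi(|x|)$ is a positive multiple of $(-1/n,1,\dots,1)\in\Gamma_{n-1}$. The value $\Psi(r_0)$ is finite, and $\Psi'(r_0+)=\infty$. Fix $r_0$ so small that $\Psi(1/4)<1$.

Define
$$F^i_\varepsilon(x)=\begin{cases}F(x),&|x|\ge1/4,\\ \max\big(F_1(x),\Psi(|x|)\big),&r_1\le|x|\le1/4,\\ \Psi(|x|),&r_0\le|x|\le r_1,\\ \Lambda r_0\,w^i_\varepsilon\big(x/(\Lambda r_0)\big)-C_1,&|x|<r_0,\end{cases}$$
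where the fixed constant $C_1$ makes the last expression smaller than $\Psi(r_0)$. This function is upper semicontinuous, and no $C^2$ function touches it from above on $\partial B_{r_0}$. Hence it is $H_k$-subharmonic.

Put $\ell=1/|\log\varepsilon|$. Make the same modification of $F$ around every point of $\{0\}\times\mathbb Z^{n-k}$ within distance $1/(4\ell)$ of the origin. Then shrink the graph by the factor $\ell$, and call the resulting function $U^i_\varepsilon$. By (7.3), these functions are uniformly bounded in $B_1$, and $\delta_\varepsilon\le C\varepsilon$.

Take $\varphi=z_1$ on $B_{1/2}$. There are at least $c\ell^{k-n}$ copies. In each copy the difference of the two measures has total mass zero, by (2.2). By (7.1) and scaling, its $z_1$-moment is the same in every copy and has absolute value at least $c\ell^{n-k+1}$. The sum therefore has absolute value at least $c\ell\ge c'/|\log\delta_\varepsilon|$. $\square$

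**Remark 7.1.** For $k=1$ there is a power rate, with no bound on the functions. If $u,v\in SH_1(\Omega)$ and $|\{|u-v|>\delta\}|\le\delta$, then for $\varphi\in C_c^1(\Omega')$, $\Omega'\Subset\Omega$,
$$\Big|\int\varphi\,d\mu_1[u]-\int\varphi\,d\mu_1[v]\Big|\le C(n,\Omega',\Omega)\,\|D\varphi\|_{L^2}\sqrt\delta.$$
This follows from the truncation method of Boccardo and Murat [BM]. For smooth $u,v$, test $H_1[u]-H_1[v]$ with a cut-off function times the truncation of $u-v$ at $\pm\delta$. Since $0\le D_p^2\sqrt{1+|p|^2}\le I$, we have
$$|X[u]-X[v]|^2\le(X[u]-X[v])\cdot(Du-Dv).$$
With Lemma 2.2(i) and $|X|\le1$, this gives $\int_{\Omega'}|X[u]-X[v]|^2\le C\delta$, and hence the estimate. The general case follows from (6.3).

**Remark 7.2.** Theorem 7.1 shows that the dimension in (1.1) is optimal. We have not proved that (1.1) is necessary for weak continuity at each individual function.

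## References

[BM] L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581–597.

[CNS] L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, Acta Math. 155 (1985), 261–301.

[C] U. Cegrell, Sums of continuous plurisubharmonic functions and the complex Monge–Ampère operator in $\mathbb C^n$, Math. Z. 193 (1986), 373–380.

[CIL] M.G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[DTW] Q. Dai, N.S. Trudinger and X.-J. Wang, The mean curvature measure, J. Eur. Math. Soc. 14 (2012), 779–800. Numbering as in arXiv:0912.0341.

[DWZ] Q. Dai, X.-J. Wang and B. Zhou, A potential theory for the $k$-curvature equation, Adv. Math. 288 (2016), 791–824; arXiv:1703.01607.

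[D] J.-P. Demailly, Monge–Ampère operators, Lelong numbers and intersection theory, in *Complex Analysis and Geometry*, Plenum, 1993, 115–193.

[F] H. Federer, Curvature measures, Trans. Amer. Math. Soc. 93 (1959), 418–491.

[IL] H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990), 26–78.

[K] N. Korevaar, A priori interior gradient bounds for solutions to elliptic Weingarten equations, Ann. Inst. H. Poincaré Anal. Non Linéaire 4 (1987), 405–421.

[R] R.C. Reilly, On the Hessian of a function and the curvatures of its graph, Michigan Math. J. 20 (1973), 373–383.

[TW] N.S. Trudinger and X.-J. Wang, Hessian measures II, Ann. of Math. 150 (1999), 579–604.
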